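\documentclass[12pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Bun}{\mathrm{Bun}}

\title{On the period-index problem for function fields of curves over a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be the function field of a curve over a number field $k$ and let $\alpha\in \Br K$ have prime period $\ell$, with $\mu_{2\ell}\subset k$. With no restriction on the ramification of $\alpha$, we construct a geometrically rational variety of $\alpha$-twisted bundles of rank $\ell^2$ which has points over all completions of $k$ and has only constant Brauer classes. We deduce that Colliot-Th\'el\`ene's conjecture on zero-cycles implies the optimal bound $\ind\alpha\mid(\per\alpha)^2$ for all classes of odd period over $K$, and for all classes if $-1$ is a square in $K$.
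\end{abstract}

\section{Introduction}

Consider the function field $K$ of a smooth projective curve over a field $k$, in the following three situations:
\begin{itemize}
\item[(i)] $k$ is a $p$-adic field;
\item[(ii)] $k$ is a global field of positive characteristic;
\item[(iii)] $k$ is a number field.
\end{itemize}
The period-index conjecture predicts in each case that $\ind\alpha\mid(\per\alpha)^2$ for all $\alpha\in\Br K$.

In case (i) this is a theorem of Saltman \cite{Sa} for periods prime to $p$, and of Parimala and Suresh \cite{PS14} for powers of $p$. Case (ii), that of surfaces over a finite field, is due to Lieblich \cite{Li15}. Case (iii) is open. Lieblich \cite{Li11} related it, for certain unramified classes, to the Hasse principle for moduli spaces of twisted bundles. Lieblich, Parimala and Suresh \cite{LPS} then obtained bounds for all classes, assuming the conjecture of Colliot-Th\'el\`ene \cite{CT} that the Brauer--Manin obstruction is the only obstruction to the existence of a zero-cycle of degree one. They first kill the ramification of $\alpha$ by a field extension, and they arrive at the exponent $5$ for $k$ totally imaginary and $6$ in general.

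In this article we work directly with the ramified class. The relevant moduli spaces may then have nonconstant Brauer classes, which must be controlled also at the places of wild ramification. We reduce this to a question of divisibility by $\alpha$ in $H^3$, of the kind studied by Parimala and Suresh \cite{PS10, PS16} and by Pirutka \cite{Pi}. Our main result is unconditional:

\begin{theo}\label{main}
Let $\ell$ be a prime and let $k$ be a number field containing $\mu_{2\ell}$. Let $C$ be a smooth projective geometrically connected curve over $k$ and let $\alpha\in \Br k(C)$ be killed by $\ell$. Then there is a smooth projective geometrically rational $k$-variety $X$ such that:
\begin{itemize}
\item[(i)] $X(k_v)\neq\emptyset$ for every place $v$ of $k$;
\item[(ii)] the map $\Br k\to\Br X$ is surjective;
\item[(iii)] for every point $y$ of some dense open subset of $X$, the index of $\alpha$ over $\kappa(y)(C)$ divides $\ell^2$.
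\end{itemize}
\end{theo}

To apply it we need only a special case of Colliot-Th\'el\`ene's conjecture.
\begin{quote}
(H) {\it A smooth projective geometrically rational variety over a number field, with points over all completions and with only constant Brauer classes, has a zero-cycle of degree one.}
\end{quote}

\begin{theo}\label{pi}
Assume {\rm (H)}. Let $K$ be the function field of a curve over a number field and let $\alpha\in\Br K$ have period $n$. If $n$ is odd, or if $-1$ is a square in $K$, then $\ind\alpha\mid n^2$. In all cases $\ind\alpha\mid 2n^2$.
\end{theo}

The exponent $2$ is optimal for every such $K$ (remark \ref{sharp}). We do not prove (H), so the conjecture in case (iii) remains conditional. We also do not remove the single factor $2$ in the last assertion.

Section \ref{slocal} deals with function fields of $p$-adic curves, with $\ell=p$ allowed. In section \ref{sglobal} we construct $X$ and prove the two theorems.

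\section{Brauer classes on $p$-adic curves}\label{slocal}
\subsection{Notations and first properties}

For a field $E$ of characteristic zero we write $H^3(E)=H^3(E,\Q/\Z(2))$. The cup product of $\beta\in\Br E$ and $u\in E^*$ is written $\beta\cup u\in H^3(E)$. We fix a primitive $\ell^{\rm th}$ root of unity, and $(a,b)\in\Br E$ denotes the symbol of degree $\ell$.

In this section $k_v$ is a finite extension of $\Q_p$ containing $\mu_{2\ell}$, $C_v$ is a smooth projective geometrically connected curve over $k_v$, $F=k_v(C_v)$, and $\alpha\in \Br F$ is killed by $\ell$. By \cite{Sa, PS14}, every class of $\Br F$ killed by $\ell$ has index dividing $\ell^2$.

A {\bf model} is a regular projective model of $C_v$ over the integers of $k_v$. For a point $z$ of its special fibre, closed or generic, let $R_z$ be the {\it henselization} of the local ring and $F_z$ its fraction field. A {\bf branch} at a closed point $z$ is a height one prime $w$ of $R_z$. We denote by $F_w$ the henselization of $F_z$ at $w$; it is algebraic over $F$. There are two kinds of branches.
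\begin{enumerate}
\item The {\bf horizontal} branches correspond bijectively to the closed points $P$ of $C_v$, and $F_P$ is the henselization of $F$ at $P$.
\item A {\bf vertical} branch lies over a generic point $\eta$ of the special fibre. The branches over $\eta$ correspond to the places of the global field $\kappa(\eta)$, and the extension $F_w/F_\eta$ is unramified.
\end{enumerate}
Let $W(z)$ be the set of branches at $z$ if $z$ is closed, and over $z$ if $z$ is generic. Kato's residue $H^3(F_w)\to\Br\kappa(w)$, followed by the local invariant, gives a map $\inv_w:H^3(F_w)\to\Q/\Z$.

\begin{prop}[Kato]\label{kato}\
\begin{itemize}
\item[(i)] The map $\inv_w$ is an isomorphism.
\item[(ii)] For $\beta\in\Br F_w$, the kernel of $u\mapsto\beta\cup u$ is the group of reduced norms from $\beta$. It equals $F_w^*$ only if $\beta=0$.
\item[(iii)] For $\theta\in H^3(F_z)$, the invariants $\inv_w\theta$, $w\in W(z)$, are almost all zero and have sum zero.
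\end{itemize}
\end{prop}
\begin{proof}
For (i) see \cite{Ka79} and \cite[\S1]{Ka86}. Statement (ii) is proved in \cite{Ka79} for the two-dimensional local field $\hat F_w$ attached to $w$. To descend it, using (i) for the second assertion, it suffices to know that an $F_w$-variety with an $\hat F_w$-point has an $F_w$-point. This follows from N\'eron desingularization, Greenberg's approximation theorem over the residue field, and Hensel's lemma. Statement (iii) is \cite[Proposition 1.7]{Ka86} for $z$ closed, and the reciprocity law of $\kappa(z)$ for $z$ generic.
\end{proof}

We say that a finitely supported family $(t_w)$ of elements of $\Q/\Z$ is {\bf balanced} at $z$ if $\sum_{w\in W(z)}t_w=0$. Subtracting the sums at the generic points from the sums at the closed points, we get:
\begin{equation}\label{bal}
\text{if $(t_w)$ is balanced at every $z$, then }\sum_{P\in C_v} t_P=0.
\end{equation}
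In particular $\sum_P\inv_P\theta=0$ for $\theta\in H^3(F)$.

\subsection{Local description}

Let $D$ be a simple normal crossings divisor on a model, containing the reduced special fibre. A class is {\bf adapted} to $D$ if it is a sum of symbols whose entries are units outside $D$. By the Merkurjev--Suslin theorem and resolution of singularities of surfaces, any finite set of classes killed by $\ell$ is adapted to some $D$ on some model.

We will use the following identity, which holds because its two entries have sum $1$:
\begin{equation}\label{st}
\Big(\frac{1-s}{1-st},\ \frac{s(1-t)}{1-st}\Big)=0.
\end{equation}
For $\ell\ne p$ the next lemma is due to Saltman \cite{Sa}. For $\ell=p$ it is close to the local computations of \cite{PS14}.

\begin{lem}\label{two}
Let $\beta$ be adapted to $D$. Then $\beta$ is a sum of two symbols over $F_z$, for every point $z$ of the special fibre. If $z$ is closed and $x,y$ are regular parameters at $z$ with $D\subset\{xy=0\}$, then
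$$\beta=(a,x)+(b,y)\quad\text{with } a,b\in R_z[1/xy]^*.$$
\end{lem}
\begin{proof}
Let first $\ell\neq p$. If $z$ is closed, a symbol of two units vanishes because $\Br R_z=0$. If $z$ is generic, $\beta$ is the sum of a symbol and an unramified class, and the latter is a symbol because $\kappa(z)$ is a global field.

Let now $\ell=p$. By Artin approximation we may work over the completion $R$ of $R_z$. If $z$ is generic, let $x$ be a uniformizer and let $y$ lift a $p$-basis of $\kappa(z)$. In both cases every element of $R$ is, modulo $p$, a sum of elements $c^px^iy^j$. Let $N$ be the group of classes $(a,x)+(b,y)$ with $a,b\in R[1/xy]^*$. We must show that $(u,u')\in N$ for $u,u'\in R^*$. Put $m=xy$ if $z$ is a double point of the special fibre. Otherwise we may assume that $x$ defines the reduced special fibre, and we put $m=x$.

For $a,b\in R$ with $1-ab\in R^*$, put $\langle a,b\rangle=(1-ab,b)$, read as $0$ if $b=0$. These Dennis--Stein symbols satisfy
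\begin{gather*}
\langle a,b\rangle=-\langle b,a\rangle,\qquad \langle a,bc\rangle=\langle ab,c\rangle+\langle ac,b\rangle,\\
\langle a,b\rangle+\langle a,b'\rangle=\langle a,b+b'-abb'\rangle.
\end{gather*}
For a non-unit $n\in R$, let $S(n)$ be generated by the $\langle a,b\rangle$ with $a\in nR$, $b\in R$. It contains the symbols $(1+nc,u)$ with $c\in R$ and $u\in R^*$.

{\it Claim: $S(m)\subset N$.}
Let $n$ be a positive power of $m$ and $a\in nR$. We compute modulo $N+S(n^2)$. We have $\langle a,nc\rangle=\langle an,c\rangle+\langle ac,n\rangle\equiv0$. By the last relation above, $\langle a,b\rangle$ then depends only on $b$ modulo $n$, and it is additive in $b$. It vanishes for $b\in pR$ by additivity, and for $b=c^px^iy^j$ by its definition. Hence $S(n)\subset N+S(n^2)$. If $n$ is a large power of $m$, then $1+nR$ consists of $p^{\rm th}$ powers and $S(n)=0$. The claim follows.

For a local ring $A$ and a proper ideal $I$, the map $K_2(A)\to K_2(A/I)$ is onto, and its kernel is generated by the Dennis--Stein symbols with an entry in $I$ \cite[III.5.11.1]{Wb}. If $m=x$, then $R/m$ is a global field of characteristic $p$ or a ring $\FF[[T]]$ with $\FF$ finite. In both cases $K_2(R/m)$ is $p$-divisible, so $(u,u')\in S(m)$.

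If $m=xy$, put $\FF=\kappa(z)$, so that $R/m=\FF[[x,y]]/(xy)$. Let $\mathcal O$ be the ring of Witt vectors of $\FF$, and consider the two maps $\mathcal O[[T]]\to R$ sending $T$ to $x$ and to $y$. Modulo $p^{\rm th}$ powers, $R^*$ is generated by $1+mR$ and the two images of $1+T\mathcal O[[T]]$. A symbol with both entries in the same image lies in $S(p)\subset S(m)$, by the above fact for $A=\mathcal O[[T]]$ and $I=pA$. There remain the symbols $(1-s,1-t)$ with $s=ax$, $t=by$. By (\ref{st}), modulo $S(m)$ we have
$$(1-s,1-t)\equiv\langle by,ax\rangle=\langle aby,x\rangle+\langle bxy,a\rangle,$$
and this lies in $N+S(m)$.
\end{proof}

The next lemma is needed only for $\ell=2$. Recall that $-1$ is then a square, so $(a,a)=0$ for all $a$.

\begin{lem}\label{irr}
Let $\ell=2$, and let $\beta,z,x,y$ be as in lemma \ref{two}, with $z$ closed. Let $\nu$ be a real valuation of $F$ centred at $z$ with $\nu(x)/\nu(y)\notin\Q$, and let $E\supset F_z$ be the henselization at $\nu$. Let $\varepsilon\in R_z^*$ define the unramified quadratic extension. If $\beta_E\neq0$, then there is $u\in E^*$ such that $\beta\cup u=(x,y)\cup\varepsilon$ in $H^3(E)$.
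\end{lem}
\begin{proof}
Distinct monomials in $x,y$ have distinct values. Thus each nonzero element of $R_z$ has a leading term $\omega x^iy^j$, with $\omega$ a Teichm\"uller representative. The values of such elements form a discrete closed subset of $\mathbb R$, and the residue field of $E$ is $\kappa(z)$. In particular $(\varepsilon,c)=0$ for every unit $c$ of $E$.

Write $\beta=e(x,y)+(a,x)+(b,y)$ with $e\in\{0,1\}$ and $a,b\in R_z^*$. If $e=1$, take $u=\varepsilon$. Assume $e=0$. If $a$ and $b$ lie in $\varepsilon^{\Z}E^{*2}$, then $u=x$ or $u=y$ works. This covers the case $p\neq2$.

Let $p=2$. We may write $a=1-s_1$, $b=1-s_2$ with $\rho=\min(\nu(s_1),\nu(s_2))>0$. For $c$ in the valuation ring of $E$, the square class of $1-4c$ is $\varepsilon^{\operatorname{tr}\bar c}$, where $\operatorname{tr}$ is the trace from $\kappa(z)$ to $\FF_2$. So we are done if $\beta_E$ has a presentation with $\rho\geq\nu(4)$. Otherwise choose a presentation with $s_1,s_2\in R_z$ and $\rho$ maximal. Let $\mu=x^iy^j$ be the monomial of value $\rho$, and write $s_h=\omega_h\mu+(\text{higher terms})$, where $\omega_h$ may be zero.

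Suppose $i$ and $j$ are even. Then $\omega_h\mu=c_h^2$ with $c_h\in R_z$, and dividing $1-s_h$ by $(1-c_h)^2$ increases $\rho$, since $\nu(2c_h)>\rho$. So $i,j$ are not both even. Suppose next that $j\omega_1+i\omega_2=0$ in $\kappa(z)$. Then $(\omega_1,\omega_2)=(i\omega,j\omega)$ in $\kappa(z)^2$ for some $\omega$, and we can increase $\rho$ using
$$0=(1-\omega\mu,\mu)=i(1-\omega\mu,x)+j(1-\omega\mu,y).$$
Hence there is $\theta\in R_z^*$ with $\operatorname{tr}(\theta(j\omega_1+i\omega_2))=1$. Put $t=4\theta/\mu$; then $\nu(t)>0$. Since $1-s_ht\in\varepsilon^\Z E^{*2}$, identity (\ref{st}) gives $(1-s_h,1-t)=(1-4\theta\omega_h,\mu)$. Therefore
$$\beta\cup(1-t)=(x,y)\cup(1-4\theta\omega_1)^j(1-4\theta\omega_2)^i=(x,y)\cup\varepsilon.\qedhere$$
\end{proof}

\subsection{A criterion for divisibility by $\alpha$}

A {\bf local multiple} of $\alpha$ is a class $\beta\in\Br F$ killed by $\ell$, together with integers $c_w$ such that $\beta=c_w\alpha$ in $\Br F_w$, for all branches $w$ of all models.

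Lichtenbaum's theorem \cite{Lic} says that evaluation at closed points identifies $\Br C_v$ with the group of characters of finite order of $\Pic C_v$. The first step below is a form of this duality for open curves (compare \cite{SvH}).

\begin{prop}\label{dual}
Let $(d_P)$ be a finitely supported family of elements of $\frac1\ell\Z/\Z$, indexed by the closed points of $C_v$. Assume that $\sum_Pc_Pd_P=0$ for every local multiple of $\alpha$. Then there is $f\in F^*$ such that $d_P=\inv_P(\alpha\cup f)$ for all $P$.
\end{prop}
\begin{proof}
Let $(c_P)$ be any family of integers with $\sum_Pc_P\inv_P(\alpha\cup f)=0$ for all $f\in F^*$. By linear algebra over $\Z/\ell$, it suffices to show that $(c_P)$ comes from a local multiple of $\alpha$.

Put $\psi_P=c_P\partial_P(\alpha)\in H^1(\kappa(P),\Q/\Z)$. Taking $f\in k_v^*$ and using local class field theory, we see that the corestrictions of the $\psi_P$ to $k_v$ have sum zero. As $H^3(k_v,\mathbb G_m)=0$, the only obstruction to realizing $(\psi_P)$ as the residues of a Brauer class lies in $H^2(k_v,\Pic\bar C_v)$. This group injects into $H^2(k_v,\Z)$, because $H^2(k_v,J)=0$ for an abelian variety $J$. The image of the obstruction there is the sum of corestrictions. So there is $\beta_0\in\Br F$ with residues $\psi_P$.

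The class $c_P\alpha-\beta_0$ is unramified at $P$. Sending $P$ to the invariant of its value at $P$ defines a character of finite order of the group of divisors. It kills principal divisors, by the assumption on $(c_P)$ and by (\ref{bal}) applied to $\beta_0\cup f$. Hence it is given by a class $\beta_1\in\Br C_v$. The class $\beta=\beta_0+\beta_1$ equals $c_P\alpha$ in $\Br F_P$ for every $P$.

We now use the injectivity in Lichtenbaum's theorem, for $C_v$ and for its finite covers. It shows that $\ell\beta=0$, and that every algebraic extension of $F$ which splits $\alpha$ also splits $\beta$.

Let $w$ be a vertical branch and let $u\in F_w^*$ satisfy $\alpha\cup u=0$. By proposition \ref{kato}, $u$ is a reduced norm, hence a norm from a finite extension of $F_w$ splitting $\alpha$. This extension is algebraic over $F$, so it splits $\beta$, and $\beta\cup u=0$. Thus the character $\inv_w(\beta\cup\,\cdot\,)$ of $F_w^*$ is $c_w$ times the character $\inv_w(\alpha\cup\,\cdot\,)$, for some integer $c_w$. By proposition \ref{kato} again, $\beta=c_w\alpha$ over $F_w$.
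\end{proof}

\section{The period-index bound}\label{sglobal}
\subsection{Additional notations}

Let $k,C,\alpha$ be as in theorem \ref{main}, and put $K=k(C)$ and $r=\ell^2$. Note that $k$ has no real place. Fix a nonzero rational differential $\omega$ on $C$, and a finite set $\Sigma$ of closed points containing the ramification of $\alpha$ and the support of $\operatorname{div}\omega$. For $x\in\Sigma$, let $K_x$ be the henselization of $K$ at $x$. For a finite place $v$ we use the notations of section \ref{slocal} for $C_v=C_{k_v}$ and $F=k_v(C)$.

We use twisted sheaves on stacky curves as in \cite{Li11,Li15}. Let $\mathcal C\to C$ be the $\ell^{\rm th}$ root stack along $\Sigma$. The class $\alpha$ extends to $\mathcal C$, and we represent it by a $\mu_\ell$-gerbe $\mathcal G\to\mathcal C$.

A {\bf module} over an extension $E$ of $K$ is a $\mathcal G_E$-twisted vector space $V$ of dimension $r$. A module exists if and only if $\ind\alpha_E\mid r$, and it is then unique up to isomorphism. As $\ell\mid r$, its determinant is an ordinary line. An {\bf orientation} of $V$ is a nonzero element $s\in\det V$. Automorphisms of $V$ act on $\det V$ by the reduced norm, so $(V,s)\simeq(V,us)$ if and only if $u$ is a reduced norm from $\alpha_E$.

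\subsection{Plan of the proof}

The variety $X$ will parametrize twisted bundles with fixed determinant and with a framing along $\Sigma$. The framing removes the Brauer group, but it must be chosen so that local points exist at all places at once. This choice is provided by the following proposition.

\begin{prop}\label{delta}
For every finite place $v$, closed point $P\in C_v$ and oriented module $(V,s)$ over $F_P$, one can define $\delta_P(V,s)\in\Q/\Z$, depending only on the isomorphism class, so that:
\begin{itemize}
\item[(a)] $\delta_P(V,us)=\delta_P(V,s)+\inv_P(\alpha\cup u)$ for $u\in F_P^*$;
\item[(b)] $\delta_P(V,s)=0$ if $P$ is not above $\Sigma$ and $V$ extends to a twisted bundle over the valuation ring of $F_P$ whose determinant is generated by $s$;
\item[(c)] for each $x\in\Sigma$ there is an oriented module $(V_x,s_x)$ over $K_x$ with $\delta_P(V_x,s_x)=0$ for all $v$ and all $P$ above $x$;
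\item[(d)] for each $v$ there is an oriented module $(V,s)$ over $k_v(C)$ with $\delta_P(V,s)=0$ for all $P\in C_v$.
\end{itemize}
\end{prop}

We proceed in three steps.
\begin{enumerate}
\item For $\ell$ odd, we define $\delta_P$ by a cohomological invariant of degree three.
\item For $\ell=2$, we define it by the Weil index.
\item We construct $X$, compute its Brauer group, and obtain its local points from proposition \ref{delta}.
\end{enumerate}

\subsection{Proof of proposition \ref{delta} for $\ell$ odd}

An oriented module over $E$ defines a torsor over $E$ under $G=\SL_r/\mu_\ell$. The next lemma follows from the work of Merkurjev \cite{Me}. For the invariants of such groups see also \cite{BR}, and for the link with decomposability of algebras see \cite{Ba}.

\begin{lem}\label{inv}
There is an invariant $\Delta$ of $G$-torsors over extensions $E$ of $k$, with values in $H^3(E)$, such that:
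\begin{itemize}
\item[(i)] $\Delta(V,us)=\Delta(V,s)+\alpha\cup u$;
\item[(ii)] if $\alpha_E$ is a sum of two symbols, then $\Delta(V,s)\in\alpha\cup E^*$.
\end{itemize}
\end{lem}
\begin{proof}
For a semisimple group $H$, let $Q(H)$ be the group of integral quadratic forms on the cocharacter lattice, invariant under the Weyl and Galois groups. We use the following facts from \cite[\S\S3--4]{Me}. A normalized class in $H^4(BH,\Z(2))$ gives a normalized invariant of degree three, and it has an image in $Q(H)$, computed over the algebraic closure. For $H$ split, every element of $Q(H)$ occurs. For $H$ absolutely simple and simply connected, the class is determined by its image, and the generator $q$ of $Q(H)$ gives the Rost invariant. Finally, the normalized invariants of degree three of $\PGL_\ell\times\PGL_\ell$ are the maps $(A_1,A_2)\mapsto[A_1]\cup a_1+[A_2]\cup a_2$ with $a_1,a_2\in k^*$.

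For $\SL_r$ we have $q=\frac12\sum x_i^2$. The cocharacter lattice of $G$ is generated by the coroots and by $\frac1\ell(e_1+\dots+e_r)-(e_1+\dots+e_\ell)$. On this last vector $q$ takes the integer value $(\ell-1)/2$. Hence $q\in Q(G)$. Lift $q$ to a class in $H^4(BG,\Z(2))$, and let $\Delta$ be the associated invariant.

Twisting $(V,s)$ gives a morphism $B\SL(V)\to BG_E$, which over the algebraic closure is the natural map $B\SL_r\to BG$. So $\Delta(V,us)-\Delta(V,s)$ is the Rost invariant of the $\SL(V)$-torsor defined by $u$. This is $\pm\alpha\cup u$, with a universal sign \cite{GQ}. After changing the sign of $\Delta$ if needed, we get (i).

For (ii), consider the tensor product map $\PGL_\ell\times\PGL_\ell\to G$. The exchange of the two factors is induced by a permutation matrix, and since $r$ is odd either this matrix or its negative lies in $\SL_r(k)$. The restriction of $\Delta$ is therefore symmetric, so it has the form $([A_1]+[A_2])\cup a$. If $\alpha_E=[A_1]+[A_2]$, the torsor induced by $(A_1,A_2)$ is that of an oriented module, for which $\Delta=\alpha\cup a$. The other orientations are covered by (i).
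\end{proof}

Put $\delta_P=\inv_P\Delta$. Then (a) holds. In the situation of (b) the torsor comes from $\kappa(P)$, so $\Delta$ is unramified and $\delta_P=0$. Over $K_x$ the class $\alpha$ is the sum of a symbol and a class from the number field $\kappa(x)$, hence a sum of two symbols. Lemma \ref{inv} then gives an oriented module over $K_x$ with $\Delta=0$, which proves (c).

For (d), take any oriented module $(V,s)$ over $F$ and put $\xi=\Delta(V,s)$. Choose a model with a divisor to which $\alpha$ is adapted. By lemmas \ref{two} and \ref{inv}, for every point $z$ of the special fibre we have $\xi=\alpha\cup u_z$ with $u_z\in F_z^*$. In particular each $\inv_w\xi$ is killed by $\ell$. Let $(\beta,(c_w))$ be a local multiple of $\alpha$. For $w\in W(z)$ we have
$$c_w\inv_w\xi=\inv_w(\beta\cup u_z).$$
By proposition \ref{kato}, the family $(c_w\inv_w\xi)$ is balanced at every $z$. By (\ref{bal}), $\sum_Pc_P\inv_P\xi=0$. Proposition \ref{dual} gives $f\in F^*$ with $\inv_P\xi=\inv_P(\alpha\cup f)$ for all $P$, and $(V,f^{-1}s)$ satisfies (d). \qed

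\subsection{Proof of proposition \ref{delta} for $\ell=2$}

\subsubsection{Definition of the invariant}

An Albert form is a quadratic form of dimension $6$ and trivial discriminant. By a theorem of Jacobson, two Albert forms with the same Clifford invariant are similar; they are hyperbolic if this invariant is zero. An oriented module gives an Albert form $q_s$ on $\bigwedge^2V$ with Clifford invariant $\alpha$, and $q_{us}\simeq uq_s$. As $-1$ is a square, all Witt groups below are killed by $2$. We write $e_3:I^3(E)\to H^3(E)$ for the Arason invariant.

Fix a nontrivial character of $\mathbb A_k/k$. The Weil index \cite{We} gives homomorphisms $W(k_v)\to\frac12\Z/\Z$, written additively, whose sum over all $v$ vanishes on $W(k)$. For a finite extension $\kappa/k_v$, let $\gamma_\kappa$ be the composite with the trace transfer. It is nonzero on $I^2(\kappa)=\Z/2$.

Let $t$ be a uniformizer at $P$ and write $\omega=g\,dt$. For $q\in W(F_P)$, the second residue $\partial_t(gq)\in W(\kappa(P))$ does not depend on $t$. Put
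$$\delta_P(q)=\gamma_{\kappa(P)}(\partial_t(gq)),\qquad \delta_P(V,s)=\delta_P(q_s).$$
On $I^3(F_P)$ we have $\delta_P=\inv_P\circ\, e_3$. This gives (a), and (b) is clear. The residue theorem of \cite{GHKS} says that the traces of the residues of a form over $F$ have sum zero in $W(k_v)$. Hence
\begin{equation}\label{res}
\sum_P\delta_P(q)=0\quad\text{for all } q\in W(F).
\end{equation}

For (c), write $\alpha=\alpha_0+(d,t)$ over $K_x$, with $d\in\kappa(x)^*$ and $\alpha_0$ a quaternion class over $\kappa(x)$. The corresponding Albert form has second residue $\langle1,d\rangle$. So for each $u\in\kappa(x)^*$ there is an oriented module with $\partial_t(gq_s)=u\langle1,d\rangle$. The points $P$ above $x$ are the finite places of $\kappa(x)$, and
$$\delta_P(q_s)=\gamma_{\kappa(P)}(\langle1,d\rangle)+\inv_{\kappa(P)}(u,d).$$
The first terms are almost all zero, vanish where $d$ is a square, and have sum zero. By global class field theory we can choose $u$ so that the second terms cancel them. This proves (c).

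\subsubsection{Reduction of (d) to a balancing condition}

Take any oriented module over $F$, with Albert form $q$. By (a) and proposition \ref{dual}, it suffices to show that $\sum_Pc_P\delta_P(q)=0$ for each local multiple $\beta$ of $\alpha$. Put $\beta'=\alpha+\beta$. At every branch, $\beta$ or $\beta'$ vanishes. Choose Albert forms $q_1,q_2$ over $F$ for $\beta,\beta'$, and put
$$\xi=e_3(q+q_1+q_2),\qquad t_w=\begin{cases}\inv_w\xi&\text{if }\beta_{F_w}\neq0,\\0&\text{otherwise.}\end{cases}$$
If $\beta$ and $\beta'$ both vanish at $w$, then the three forms are hyperbolic over $F_w$, so $\inv_w\xi=0$. If $\beta_{F_P}\neq0$, then $q_2$ is hyperbolic over $F_P$, so $\delta_P(q)=\delta_P(q_1)+\inv_P\xi$. If $\beta_{F_P}=0$, then $c_P\delta_P(q)=\delta_P(q_1)=0$. By (\ref{res}) for $q_1$ we get
$$\sum_Pc_P\delta_P(q)=\sum_Pt_P.$$
By (\ref{bal}), it remains to show that $(t_w)$ is balanced at every point of the special fibre of some model.

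\subsubsection{Generic points of the special fibre}

We show that $(t_w)$ is balanced at each generic point $\eta$ of the special fibre of any model. If $\beta$ is nonzero at all branches over $\eta$, this is proposition \ref{kato}(iii) for $\xi$. If $\beta'$ is nonzero at all of them, then $t_w=0$ on $W(\eta)$.

Otherwise, each of $\beta,\beta'$ is split by an unramified extension of $F_\eta$. So over $F_\eta$ we have
$$\beta=\beta_0+(d,\pi),\qquad\beta'=\beta_0'+(d',\pi),$$
where $\pi$ is a uniformizer, $\beta_0,\beta_0'\in\Br R_\eta$, and $d,d'$ define unramified extensions of degree at most $2$. If both extensions were nontrivial, Chebotarev's theorem would give a branch at which $\beta$ and $\beta'$ are both nonzero. Suppose for instance that $d'$ is a square; the other case is symmetric.

As $\kappa(\eta)$ is a global field, $\beta_0$ and $\beta_0'$ have a common quadratic splitting field. Write $\beta_0=(c,a)$ and $\beta_0'=(c,a')$. Up to scalars, $q$, $q_1$ and $q_2$ are Witt equivalent to
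$$\langle\!\langle d,\pi\rangle\!\rangle+\langle\!\langle c,aa'\rangle\!\rangle,\qquad \langle\!\langle d,\pi\rangle\!\rangle+\langle\!\langle c,a\rangle\!\rangle,\qquad \langle\!\langle c,a'\rangle\!\rangle.$$
The sum of these three forms has Arason invariant $\beta'\cup a$. Taking the scalars into account, we get $\xi=\beta\cup u+\beta'\cup u'$ for some $u,u'\in F_\eta^*$. Then $t_w=\inv_w(\beta\cup u)$ for all $w\in W(\eta)$, and these invariants have sum zero.

\subsubsection{Closed points of the special fibre}

Choose a model and a divisor $D$ to which $\beta$ is adapted, and which contains every horizontal branch with $\inv_w\xi\neq0$. Call a closed point {\bf bad} if $(t_w)$ is not balanced there. By proposition \ref{kato}(iii) for $\xi$, a bad point is a double point of $D$, and $\xi$ is nonzero on both branches of $D$ through it. Moreover $\beta$ is nonzero on exactly one of these two branches, so $\beta'$ is nonzero on the other.

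Suppose that $z_0$ is bad. Blow it up and replace $D$ by its reduced total transform. The family is balanced at the generic point of the exceptional curve, so this curve contains a bad point $z_1$. Continuing, we get an infinite sequence of bad double points $z_0,z_1,\dots$. The equations $x_n,y_n$ of the two branches at $z_n$ are Laurent monomials in $x_0,y_0$, and they form a basis of the group of such monomials. The union of the local rings at the $z_n$ is the ring of a valuation $\nu$, whose henselization has fraction field $E=\bigcup_nF_{z_n}$. Both $\beta$ and $\beta'$ are nonzero over each $F_{z_n}$, hence over $E$. There are two cases.
\begin{enumerate}
\item For large $n$, all the $z_n$ lie on the strict transform of one branch $w$. Then $E=F_w$. But $\beta$ or $\beta'$ vanishes over $F_w$, a contradiction.
\item The valuation $\nu$ is real and $\nu(x_0)/\nu(y_0)\notin\Q$. By lemma \ref{irr}, for large $n$ there is $u\in F_{z_n}^*$ with
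$$\beta\cup u=(x_0,y_0)\cup\varepsilon=(x_n,y_n)\cup\varepsilon\quad\text{in }H^3(F_{z_n}).$$
The right side is nonzero on both branches at $z_n$. Hence so is $\beta$, a contradiction.
\end{enumerate}
Thus there is no bad point, and (d) is proved. \qed

\subsection{The variety $X$}

\subsubsection{Construction}

For each $x\in\Sigma$, fix $(V_x,s_x)$ as in proposition \ref{delta}(c). Extend $V_x$ to a twisted bundle $\mathcal V_x$ over the henselization of $\mathcal C$ at $x$. Let $\mathcal L$ be the line bundle on $\mathcal C$ associated with the sum of the divisors of the rational sections $s_x$ of $\det\mathcal V_x$. Thus $\mathcal L$ is trivialized outside $\Sigma$, and $s_x$ identifies it with $\det\mathcal V_x$ near $x$.

Let $\mathcal M$ be the algebraic $k$-stack classifying the following data:
\begin{itemize}
\item a $\mathcal G$-twisted bundle $\mathcal V$ of rank $r$;
\item an isomorphism $s:\mathcal L\to\det\mathcal V$;
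\item for each $x\in\Sigma$, an isomorphism between the restrictions of $(\mathcal V,s)$ and $(\mathcal V_x,s_x)$ to the residual gerbe at $x$.
\end{itemize}

Over $\bar k$ there is a twisted line bundle, by Tsen's theorem. Tensoring with its inverse turns twisted bundles into bundles on $\mathcal C_{\bar k}$. By \cite{Bo}, these are bundles on $C_{\bar k}$ with a flag at each point of $\Sigma(\bar k)$, and the restriction to a residual gerbe is the associated graded space of the flag. Let $\Bun_{r,L}$ be the stack of bundles of rank $r$ on $C_{\bar k}$ with an identification of the determinant with a line bundle $L$. We obtain, for a suitable $L$, a diagram
\begin{equation}\label{diag}
\mathcal M_{\bar k}\longleftarrow\mathcal B\longrightarrow\Bun_{r,L}.
\end{equation}
Here $\mathcal B$ classifies such bundles with a frame of prescribed determinant at each point of $\Sigma(\bar k)$. The right arrow is a torsor under a power of $\SL_r$. The left arrow is a torsor under a product of unipotent radicals of parabolic subgroups. In particular $\mathcal M$ is smooth and geometrically irreducible.

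Bounding Harder--Narasimhan types, we find an open substack $\mathcal M^0\subset\mathcal M$ of finite type whose complement has codimension at least $2$. By the usual Quot scheme construction, $\mathcal M^0$ is the quotient of a smooth quasi-projective variety by a linearized action of some $\mathrm{GL}_N$. Hence a suitable vector bundle over $\mathcal M^0$ contains an open substack $Y$ which is a smooth quasi-projective variety and whose complement has codimension at least $2$.

\subsubsection{The Brauer group}

\begin{prop}\label{geom}
The variety $Y_{\bar k}$ is stably rational, its invertible functions are constant, and $\Pic Y_{\bar k}\simeq\Z$ with trivial Galois action.
\end{prop}
\begin{proof}
The stack $\Bun_{r,L}$ has only constant functions, its Picard group is $\Z$, and its canonical class is nonzero \cite{BH}. The torsors in (\ref{diag}) do not change units, Picard groups or canonical classes. The canonical class of $\mathcal M_{\bar k}$ is Galois invariant, so the Galois action on $\Pic\mathcal M_{\bar k}=\Z$ is trivial. Passing from $\mathcal M$ to $Y$ changes neither the units nor the Picard group.

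By the no-name lemma, the stable birational class of a generically free vector bundle over an integral quotient stack depends only on the stack. This class does not change under the torsors in (\ref{diag}), whose groups are special and rational, nor under projectivization of vector bundles. So it suffices to treat $\Bun_{r,L}$. The Hecke correspondence at a point is a projective bundle on both sides, so we may change the degree of $L$ at will.

In genus $0$ take $\deg L=0$; then $B\SL_r$ is open and dense. In positive genus take $\deg L$ prime to $r$. The stable locus is a $\mu_r$-gerbe over a variety $M$, which is a point in genus $1$ and is rational in higher genus \cite{KS}. The determinant of cohomology has weight prime to $r$, so its total space is birational to $M\times\mathbb A^1$.
\end{proof}

Replacing $Y$ by its product with an affine space, we may assume that it is geometrically rational. Let $X$ be a smooth projective compactification of $Y$. Since $\Br X_{\bar k}=0$, the group $\Br X$ injects into $\ker(\Br Y\to\Br Y_{\bar k})$. By the Hochschild--Serre spectral sequence, the quotient of this kernel by the image of $\Br k$ injects into $H^1(k,\Pic Y_{\bar k})=0$. Hence $\Br k\to\Br X$ is surjective.

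\subsubsection{End of the proof of theorem \ref{main}}

We have just proved (ii). A point $y\in Y$ gives a module over $\kappa(y)(C)$, which proves (iii).

Statement (i) is clear at the complex places. Let $v$ be finite and let $(V,s)$ be as in proposition \ref{delta}(d). We attach to each closed point $P\in C_v$ a twisted bundle over the henselization of $\mathcal C_{k_v}$ at $P$, with determinant $\mathcal L$. If $P$ lies above $x\in\Sigma$, we take the base change of $(\mathcal V_x,s_x)$. Otherwise we take any twisted bundle of rank $r$ with a generator of its determinant; one exists because the index of $\alpha(P)$ divides $\ell$. Let $(V_P,s_P)$ be its generic fibre.

By (b), (c) and (d) of proposition \ref{delta}, we have $\delta_P(V_P,s_P)=0=\delta_P(V,s)$. Choose an isomorphism $V_{F_P}\simeq V_P$ and write $s=us_P$. By (a), $\inv_P(\alpha\cup u)=0$, so $u$ is a reduced norm by proposition \ref{kato}. Hence
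$$(V,s)_{F_P}\simeq(V_P,s_P).$$
Now spread $(V,s)$ out over a dense open subset of $C_v$ disjoint from $\Sigma$. At the finitely many remaining points, glue in the local bundles along these isomorphisms. The result, with its tautological framings, is a $k_v$-point of $\mathcal M$.

This point lifts to a smooth atlas, since $\mathcal M$ is locally a quotient by some $\mathrm{GL}_N$. By the implicit function theorem, every dense open substack of $\mathcal M$ has a $k_v$-point. In particular the image of $Y$ has one. The fibre of $Y$ over it is a nonempty open subset of an affine space, so $Y(k_v)\neq\emptyset$. \qed

\subsubsection{Proof of theorem \ref{pi}}

Assume that $n$ is odd or that $-1$ is a square in $K$. Suppose first that $n=\ell$ is prime. After an extension of degree prime to $\ell$, the field of constants $k$ contains $\mu_{2\ell}$. By (H), the variety $X$ of theorem \ref{main} has a zero-cycle of degree one, which can be moved into any dense open subset. So there is a finite extension $k'/k$ of degree prime to $\ell$ such that $\ind\alpha_{Kk'}\mid\ell^2$. Hence $\ind\alpha\mid\ell^2$.

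In general let $\ell$ be a prime factor of $n$. The class $(n/\ell)\alpha$ is split by an extension $L/K$ of degree dividing $\ell^2$. The field $L$ is again the function field of a curve over a number field, and $\alpha_L$ has period dividing $n/\ell$. By induction $\ind\alpha_L\mid(n/\ell)^2$, so $\ind\alpha\mid n^2$. The last assertion follows by passing to $K(\sqrt{-1})$. \qed

\begin{rem}\label{sharp}
The bound is attained for every $K=k(C)$ and every $n$. Let $x$ be a closed point with uniformizer $t$. Choose a cyclic extension $k'/k$ of degree $n$, linearly disjoint from $\kappa(x)$, with character $\chi$. Choose $\alpha_0\in\Br k$ with invariants $\pm1/n$ at two finite places which split completely in $k'\kappa(x)$, and zero elsewhere. Then $\alpha_0+(\chi,t)$ has period $n$, and by the index formula for discretely valued fields it has index $n^2$ already over $K_x$.
\end{rem}

\begin{thebibliography}{GHKS}
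\bibitem[Ba]{Ba} D. Barry, {\it Decomposable and indecomposable algebras of degree 8 and exponent 2} (with an appendix by A. Merkurjev), Math. Z. 276 (2014).
\bibitem[BR]{BR} H. Bermudez, A. Ruozzi, {\it Degree 3 cohomological invariants of split simple groups that are neither simply connected nor adjoint}, J. Ramanujan Math. Soc. 29 (2014).
\bibitem[BH]{BH} I. Biswas, N. Hoffmann, {\it The line bundles on moduli stacks of principal bundles on a curve}, Doc. Math. 15 (2010).
\bibitem[Bo]{Bo} N. Borne, {\it Fibr\'es paraboliques et champ des racines}, Int. Math. Res. Not. (2007).
\bibitem[CT]{CT} J.-L. Colliot-Th\'el\`ene, {\it L'arithm\'etique du groupe de Chow des z\'ero-cycles}, J. Th\'eor. Nombres Bordeaux 7 (1995).
\bibitem[GHKS]{GHKS} W.-D. Geyer, G. Harder, M. Knebusch, W. Scharlau, {\it Ein Residuensatz f\"ur symmetrische Bilinearformen}, Invent. Math. 11 (1970).
\bibitem[GQ]{GQ} P. Gille, A. Qu\'eguiner-Mathieu, {\it Formules pour l'invariant de Rost}, Algebra Number Theory 5 (2011).
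\bibitem[Ka79]{Ka79} K. Kato, {\it A generalization of local class field theory by using $K$-groups I, II}, J. Fac. Sci. Univ. Tokyo 26 (1979), 27 (1980).
\bibitem[Ka86]{Ka86} K. Kato, {\it A Hasse principle for two dimensional global fields}, J. reine angew. Math. 366 (1986).
\bibitem[KS]{KS} A. King, A. Schofield, {\it Rationality of moduli of vector bundles on curves}, Indag. Math. 10 (1999).
\bibitem[Lic]{Lic} S. Lichtenbaum, {\it Duality theorems for curves over $p$-adic fields}, Invent. Math. 7 (1969).
\bibitem[Li11]{Li11} M. Lieblich, {\it Period and index in the Brauer group of an arithmetic surface} (with an appendix by D. Krashen), J. reine angew. Math. 659 (2011).
\bibitem[Li15]{Li15} M. Lieblich, {\it The period-index problem for fields of transcendence degree 2}, Ann. of Math. 182 (2015).
\bibitem[LPS]{LPS} M. Lieblich, R. Parimala, V. Suresh, {\it Colliot-Th\'el\`ene's conjecture and finiteness of $u$-invariants}, arXiv:1209.6418.
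\bibitem[Me]{Me} A. Merkurjev, {\it Degree three cohomological invariants of semisimple groups}, J. Eur. Math. Soc. 18 (2016).
\bibitem[PS10]{PS10} R. Parimala, V. Suresh, {\it The $u$-invariant of the function fields of $p$-adic curves}, Ann. of Math. 172 (2010).
\bibitem[PS14]{PS14} R. Parimala, V. Suresh, {\it Period-index and $u$-invariant questions for function fields over complete discretely valued fields}, Invent. Math. 197 (2014).
\bibitem[PS16]{PS16} R. Parimala, V. Suresh, {\it Degree 3 cohomology of function fields of surfaces}, Int. Math. Res. Not. (2016).
\bibitem[Pi]{Pi} A. Pirutka, {\it On a local-global principle for $H^3$ of function fields of surfaces over a finite field}, arXiv preprint (2013).
\bibitem[Sa]{Sa} D. Saltman, {\it Division algebras over $p$-adic curves}, J. Ramanujan Math. Soc. 12 (1997); correction, 13 (1998).
\bibitem[SvH]{SvH} C. Scheiderer, J. van Hamel, {\it Cohomology of tori over $p$-adic curves}, Math. Ann. 326 (2003).
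\bibitem[Wb]{Wb} C. Weibel, {\it The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.
\bibitem[We]{We} A. Weil, {\it Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964).
\end{thebibliography}

\end{document}
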